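# Zero-Rate Quantum Hypothesis Testing via Mismatched Divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals share $n$ copies of a bipartite quantum state and must decide whether it is $\rho$ or $\sigma$ while exchanging $o(n)$ bits or qubits. For classical distributions with a positive alternative, the Stein exponent and its strong converse have been known since 1992. For quantum states, a strong converse was known only for product alternatives or under a commutation hypothesis. We prove it for every positive definite alternative, with classical or quantum messages and any number of rounds. With classical messages the exponent is a regularized mismatched divergence, in which the variational formula for relative entropy is restricted to sums of local observables. No regularization is needed, for either kind of message, in a class that includes every null state with maximally mixed marginals. In general both exponents are NP-hard to approximate within any constant factor, so neither has an efficiently computable formula unless P = NP.

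## I. Introduction and Background

Let $\rho$ and $\sigma$ be states on a finite-dimensional space $A\otimes B$, and write $\rho^n,\sigma^n$ for their tensor powers. Alice holds $A^n$ and Bob holds $B^n$. Their joint state is $\rho^n$ under the *null hypothesis* and $\sigma^n$ under the *alternative*, and they share nothing else.

In a *protocol*, the terminals apply local operations and exchange messages in any number of rounds, and then one of them announces a decision. The *size* $r$ of the protocol is the product of the dimensions of its messages. A sequence of protocols has *zero rate* if $\log r_n=o(n)$. A separate tester can be merged with Bob, so this model includes those in which the terminals report to a third party.

If $M$ is the measurement operator for accepting the null hypothesis, put
$$p=\operatorname{tr}\rho^nM,\qquad \beta=\operatorname{tr}\sigma^nM .$$
For $0<\epsilon<1$, let $\theta_Q(\epsilon)$ be the supremum of $\liminf -\frac1n\log\beta_n$ over zero-rate sequences with $p_n\ge1-\epsilon$ for large $n$. Define $\theta_C(\epsilon)\le\theta_Q(\epsilon)$ in the same way with classical messages. The *strong converse* is the assertion that the exponent does not depend on $\epsilon$.

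For probability distributions $P$ and $Q>0$, the exponent is
$$\min\{D(\tilde P\|Q):\ \tilde P_X=P_X,\ \tilde P_Y=P_Y\}.\tag{1}$$
Achievability is due to Han [2] and the strong converse to Shalaby and Papamarcou [3]. Interaction is treated in [4], and the geometry of (1) in [5], [6].

The quantum problem was formulated by Sreekumar, Hirche, Cheng and Berta [7]. They prove that the exponent is $D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)$ when $\sigma$ is a product, and that the literal quantum analogue of (1) fails in general. Their expressions for general states are multi-letter and hold as $\epsilon\downarrow0$.

For fixed $\epsilon$ and non-product $\sigma$, they use a quantum blowing-up lemma. In its corrected form, that lemma requires $\sigma$ to commute with the rank-one projectors of a product eigenbasis of $\rho_A\otimes\rho_B$ on its support. When the null marginals are invertible, this makes $\sigma$ classical. Two questions therefore remain. Does the strong converse hold for every positive alternative? Is there an efficiently computable formula that replaces (1)?

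We answer the first question positively, and the second negatively unless P = NP. We also give a single-letter formula for a class that contains the classical case and many entangled alternatives.

The starting point is the *mismatched divergence* of Unnikrishnan, Huang, Meyn, Surana and Veeravalli [1]. They restrict the variational formula for relative entropy to a class of functions. For a linear class, the optimizer twists the reference distribution until the moments in that class match. Their purpose was to reduce the variance of a universal test. Here the class is dictated by the communication constraint: (1) is the mismatched divergence for the functions $f(x)+g(y)$, and we show that this dual form extends to quantum states.

Section II defines the divergence, the associated test and the twisted state. Section III contains the four main theorems and their proofs. Section IV lists what remains open, and the Appendix proves the lemmas.

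## II. Local Mismatched Divergence

We write $\bar\rho=\rho_A\otimes\rho_B$. The operator norm is $\|X\|$ and the Hilbert–Schmidt norm is $\|X\|_2$. For a state $\omega$ and an operator $X$ defined on $n$ copies, put
$$\|X\|_\omega=(\operatorname{tr}\omega^nX^*X)^{1/2}.$$

Let $\mathcal F$ be the class of Hermitian operators $H=H_A\otimes I+I\otimes H_B$, and define
$$\Lambda_\sigma(H)=\log\operatorname{tr}\sigma e^H,\qquad D^{\rm MM}(\rho\|\sigma)=\sup_{H\in\mathcal F}\{\operatorname{tr}\rho H-\Lambda_\sigma(H)\}.\tag{2}$$
On $n$ copies, $H_A$ may be any observable on $A^n$, and likewise $H_B$. The unrestricted supremum is the measured relative entropy [8]. Other restrictions of it are studied in [9].

### A. Basic structure

**Proposition II.1.** *If $\tau$ has the same marginals as $\rho$, then $D^{\rm MM}(\rho\|\sigma)\le D(\tau\|\sigma)$. Moreover,*
$$D^{\rm MM}_\infty(\rho\|\sigma):=\lim_{n}\tfrac1nD^{\rm MM}(\rho^n\|\sigma^n)=\sup_n\tfrac1nD^{\rm MM}(\rho^n\|\sigma^n).$$

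*Proof.* For $H\in\mathcal F$ we have $\operatorname{tr}\rho H=\operatorname{tr}\tau H$. Measuring $H$ and applying the classical variational inequality and data processing gives the first claim. Adding observables on disjoint groups of copies shows that $D^{\rm MM}(\rho^n\|\sigma^n)$ is superadditive. Fekete's lemma gives the second claim. ∎

### B. The mismatched test

**Proposition II.2.** *For all states and all $\epsilon\in(0,1)$, $\theta_C(\epsilon)\ge D^{\rm MM}_\infty(\rho\|\sigma)$. One bit from each terminal suffices.*

*Proof.* Fix $H\in\mathcal F$ on $m$ copies and $\xi>0$, and form $k=\lfloor n/m\rfloor$ blocks. Alice measures $H_A$ on each block and reports whether the average is at least $\operatorname{tr}\rho_A^mH_A-\xi$. Bob does the same with $H_B$. The null hypothesis is accepted if both answers are positive.

The law of large numbers gives $p_n\to1$. Markov's inequality, applied to the exponential of the sum of all outcomes, gives
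$$\beta_n\le\exp\{-k(\operatorname{tr}\rho^mH-\Lambda_{\sigma^m}(H)-2\xi)\}.$$
Now optimize over $\xi$, $H$ and $m$. ∎

### C. Twisted states and operator scaling

The next result is the counterpart of the moment-matching property in [1]. For maximally mixed marginals it is the operator scaling of Gurvits [10].

**Proposition II.3.** *Suppose that $\sigma,\rho_A,\rho_B>0$ and that $\sigma$ commutes with $\rho_A\otimes I$ and $I\otimes\rho_B$. Then there is $H\in\mathcal F$ with $[H_A,\rho_A]=[H_B,\rho_B]=0$ and $\Lambda_\sigma(H)=0$ such that the twisted state*
$$\check\sigma=e^{H/2}\sigma e^{H/2}$$
*has marginals $\rho_A$ and $\rho_B$.*

*Proof.* Maximize the objective in (2) subject to the two commutation constraints. It is unchanged when scalars are added to $H_A$ or $H_B$. If both have largest eigenvalue zero, the objective is at most
$$-\lambda_{\min}(\rho_A)\|H_A\|-\lambda_{\min}(\rho_B)\|H_B\|-\log\lambda_{\min}(\sigma).$$
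Hence a maximizer exists, and we shift it so that $\Lambda_\sigma(H)=0$.

If $G>0$ commutes with $\rho_A$, then $\operatorname{tr}\rho_A\log G$ is a weighted sum of the log-determinants of $G$ on the eigenspaces of $\rho_A$. Let $Z$ be Hermitian and commute with $\rho_A$. Replacing $e^{H_A}$ by $e^{H_A/2}e^{tZ}e^{H_A/2}$ therefore changes the objective by
$$t\operatorname{tr}\rho_AZ-\log\operatorname{tr}\check\sigma_Ae^{tZ}.$$
Stationarity at $t=0$ gives $\operatorname{tr}(\rho_A-\check\sigma_A)Z=0$. Since $\check\sigma_A$ commutes with $\rho_A$, we may take $Z=\rho_A-\check\sigma_A$. The argument for $B$ is the same. ∎

## III. Asymptotic Performance

We use one of the following conditions.

**Assumptions**

- **(A1)** For some $\kappa<\infty$, $\ \rho_A\otimes\sigma_B\le\kappa\sigma$ and $\sigma_A\otimes\rho_B\le\kappa\sigma$.
- **(A2)** The hypotheses of Proposition II.3 hold.

Assumption (A1) holds for every $\rho$ when $\sigma>0$. Assumption (A2) holds for every $\sigma>0$ when the marginals of $\rho$ are maximally mixed. It also holds for classical states of full support.

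**Theorem III.1.** *Suppose that (A1) holds.*

*(i) Every protocol with classical messages, size $r$ and $p>0$ satisfies, for all $\delta\in(0,1)$,*
$$-\log\beta\le D^{\rm MM}(\rho^n\|\sigma^n)+2\kappa\delta n+\frac{2\pi}{\delta}\log\frac rp .\tag{3}$$

*(ii) $\theta_C(\epsilon)=D^{\rm MM}_\infty(\rho\|\sigma)$ for every $\epsilon\in(0,1)$.*

**Theorem III.2.** *Suppose that (A1) holds, and consider a zero-rate sequence of protocols with quantum messages and $p_n\ge e^{-o(n)}$. There is a zero-rate sequence, in which each terminal sends a single message to a tester, with*
$$p_n'\to1,\qquad \beta_n'\le e^{o(n)}\beta_n .$$
*In particular, $\theta_Q(\epsilon)$ does not depend on $\epsilon$, and interaction does not increase it.*

Under (A1) we may thus write $\theta_C$ and $\theta_Q$. The other two theorems concern their evaluation.

**Theorem III.3.** *If (A2) holds, then $\theta_C=\theta_Q=D^{\rm MM}(\rho\|\sigma)$.*

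**Theorem III.4.** *Given rational matrices $\rho,\sigma$ on $\mathbb C^d\otimes\mathbb C^d$, it is NP-hard to approximate either $\theta_C$ or $\theta_Q$ within any constant factor. This holds even when $\rho=|00\rangle\langle00|$ and $\sigma$ is separable with smallest eigenvalue at least $1/\mathrm{poly}(d)$.*

We begin the proofs by describing the acceptance operators. With classical messages, summing over transcripts gives
$$M=\sum_{j=1}^rX_j\otimes Y_j,\qquad 0\le X_j,Y_j\le I.\tag{4}$$
With quantum messages we have the Yao–Kremer decomposition [11],
$$M=R^*R,\qquad R=\sum_{j=1}^rU_j\otimes V_j,\qquad\|U_j\|,\|V_j\|\le1 .\tag{5}$$
To obtain (5), dilate the local operations to isometries and write the transfer of each message as $\sum_i\langle i|\otimes|i\rangle$. The final local projection does not add terms.

Next, for a state $\omega$ on one local system, define
$$\Phi_z(X)=zX+(1-z)\operatorname{tr}(\omega X)I,\qquad \Psi_\delta(X)=X+\delta\operatorname{tr}(\omega X)I .$$
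Here $z$ is complex and $0<\delta<1$. The same symbols denote the $n$-fold tensor powers of these maps. We take $\omega=\rho_A$ on Alice's side and $\omega=\rho_B$ on Bob's. Put
$$J=[1-\delta,1],\qquad\gamma=\delta/\pi .$$

Three properties will be used.

First, for $z\in J$ the map $\Phi_z$ is unital and completely positive, and $\Psi_\delta-\Phi_z$ is completely positive. These facts hold on one copy and pass to tensor powers.

Second, let $\mathsf P$ be the orthogonal projection onto $\omega^{1/2}$ in Hilbert–Schmidt space. On one copy, $\Phi_z(X)\omega^{1/2}=(\mathsf P+z\mathsf P^\perp)(X\omega^{1/2})$. On $n$ copies it follows that
$$\Phi_z(X)(\omega^n)^{1/2}=\sum_{k=0}^nz^k\,\mathsf P_k\big(X(\omega^n)^{1/2}\big),\tag{6}$$
where the $\mathsf P_k$ are mutually orthogonal projections and $\mathsf P_0=\mathsf P^{\otimes n}$. In particular,
$$\|\Phi_z(X)\|_\omega\le\|X\|_\omega\qquad\text{for }|z|\le1.\tag{7}$$

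Third, (A1) gives $\rho_A\le\kappa\sigma_A$ by a partial trace, and hence $\bar\rho\le\kappa^2\sigma$. On one copy, the adjoint of $\Psi_\delta\otimes\Psi_\delta$ sends $\sigma$ to
$$\sigma+\delta\rho_A\otimes\sigma_B+\delta\sigma_A\otimes\rho_B+\delta^2\bar\rho\le(1+\kappa\delta)^2\sigma .$$
Thus, for every $M\ge0$,
$$\operatorname{tr}\sigma^n(\Psi_\delta\otimes\Psi_\delta)(M)\le e^{2\kappa\delta n}\operatorname{tr}\sigma^nM.\tag{8}$$

The following four lemmas are proved in the Appendix. The first extrapolates from $J$ to $z=0$. A similar use of complex analysis occurs in population recovery [12].

**Lemma III.5.** *(i) Every polynomial $f$ satisfies*
$$|f(0)|\le\Big(\max_{|z|\le1}|f|\Big)^{1-\gamma}\Big(\max_J|f|\Big)^{\gamma}.$$

*(ii) For $0<\eta<1$ there is a real measure $\mu$ on $J$, of total variation at most $\eta^{-1/\gamma}$, such that $\mathcal L=\int\Phi_z\,d\mu(z)$ satisfies, for all $\omega$ and $X$,*
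$$\|\mathcal L(X)-\operatorname{tr}(\omega^nX)I\|_\omega\le\eta\|X\|_\omega .$$

**Lemma III.6.** *If $0\le T\le I$ and $\operatorname{tr}\omega^nT>0$, then $\Psi_\delta(T)>0$ and*
$$\operatorname{tr}\omega^n\log\Psi_\delta(T)\ge\frac\pi\delta\log\operatorname{tr}\omega^nT .$$

For commuting operators, such an estimate follows from reverse hypercontractivity [13]. Combining it with a variational formula is the method of Liu, van Handel and Verdú [14]. The quantum reverse hypercontractivity of [15], used in [7], controls weighted Schatten norms, whereas (2) requires the operator logarithm. Lami's blurring method [16] is also related in spirit.

**Lemma III.7.** *For $R$ as in (5), $\ \|R\|_{\bar\rho}^2\ge r^{-6}\|R\|_\rho^4$.*

**Lemma III.8.** *Let $\tau>0$ be a separable operator with $\langle a\otimes b|\tau|a\otimes b\rangle\ge2$ for all unit vectors $a,b$. There is a constant $C$, depending only on $\tau$, such that*
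$$\langle u|\tau^{\otimes n}|u\rangle\ge r^{-C}\|u\|^2$$
*for every $n$ and every vector $u$ of Schmidt rank at most $r$ across $A^n:B^n$.*

The last proof combines the information chain rule argument of [17] with the site-by-site contraction that makes separable operators multiplicative, as in [18].

***Proof of Theorem III.1.*** Some term $X\otimes Y$ of (4) has $\operatorname{tr}\rho^n(X\otimes Y)\ge p/r$. For this term,
$$\operatorname{tr}\rho_A^nX\ge p/r,\qquad\operatorname{tr}\rho_B^nY\ge p/r,\qquad\operatorname{tr}\sigma^n(X\otimes Y)\le\beta .$$
Choose $H_A=\log\Psi_\delta(X)$ and $H_B=\log\Psi_\delta(Y)$. Lemma III.6 and (8) give
$$\operatorname{tr}\rho^nH\ge-\frac{2\pi}\delta\log\frac rp,\qquad\Lambda_{\sigma^n}(H)\le2\kappa\delta n+\log\beta .$$
Substitution in (2) proves (i).

For (ii), divide (3) by $n$, let $n\to\infty$, and then let $\delta\downarrow0$. Proposition II.2 supplies the reverse inequality. ∎

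***Proof of Theorem III.2.*** By (5), $M=\sum_{k=1}^mX_k\otimes Y_k$, where $m=r^2$ and all factors are contractions. Set
$$x_k=\operatorname{tr}\rho_A^nX_k,\qquad y_k=\operatorname{tr}\rho_B^nY_k,\qquad\bar p=\sum_kx_ky_k=\|R\|^2_{\bar\rho}.$$
Lemma III.7 gives $1\ge\bar p\ge e^{-o(n)}$. Choose
$$t=\frac1{nm},\qquad\eta=\bar p^{\,2}t^6,\qquad\delta=\Big(\frac{\log(1/\eta)}n\Big)^{1/2}.$$
Then $\log(1/\eta)=o(n)$ and $\delta\to0$.

*1) Extrapolation.* Let $L=(\mathcal L\otimes\mathcal L)(M)$. For $z,w\in J$, the operator $M_{z,w}=(\Phi_z\otimes\Phi_w)(M)$ lies between $0$ and $I$. By (8),
$$\|M_{z,w}\|_\sigma^2\le\operatorname{tr}\sigma^nM_{z,w}\le e^{2\kappa\delta n}\beta .$$
Integrating and using the triangle inequality gives
$$\|L\|_\sigma^2\le\eta^{-4\pi/\delta}e^{2\kappa\delta n}\beta=e^{o(n)}\beta.\tag{9}$$

*2) Local truncation.* Write $\mathcal L(X_k)=x_kI+\tilde X_k$. Since $\mathcal L$ commutes with taking adjoints, Lemma III.5(ii), applied to $X_k^*$, gives $\operatorname{tr}\rho_A^n\tilde X_k\tilde X_k^*\le\eta^2$.

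Let $P_A$ be the spectral projector of $\sum_k\tilde X_k\tilde X_k^*$ for the interval $[0,\eta]$. Then
$$\operatorname{tr}\rho_A^n(I-P_A)\le m\eta,\qquad\|P_A\tilde X_k\|\le\sqrt\eta .$$
Define $P_B$ in the same way.

Expanding $(P_A\otimes P_B)L$ produces $\bar pP_A\otimes P_B$ and $3m$ further product operators. Each of these has norm at most $\sqrt\eta=\bar pt^3$. Hence there are contractions $X'_l,Y'_l$ with
$$K:=\bar p^{-1}(P_A\otimes P_B)L=P_A\otimes P_B+t^3\sum_{l=1}^{3m}X_l'\otimes Y_l' .$$
It follows that
$$\|K\|_\rho\ge\sqrt{1-2m\eta}-3mt^3\to1 .$$
By (9), also $\|K\|_\sigma^2\le e^{o(n)}\beta$.

*3) Implementation.* Let $c=(1+3mt^2)^{-1/2}$, which tends to $1$. Alice applies an instrument whose successful outcome has the Kraus operator
$$N_A=c\Big(|0\rangle\otimes P_A+t\sum_l|l\rangle\otimes X'_l\Big).$$
This operator is a contraction. She sends the first register on success and an orthogonal flag otherwise. Bob acts likewise with $N_B$.

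The tester accepts on projecting the two messages onto the unit vector
$$|\phi\rangle=c\Big(|00\rangle+t\sum_l|ll\rangle\Big).$$
Since $\langle\phi|(N_A\otimes N_B)=c^3K$, the acceptance operator is $c^6K^*K$. Step 2 gives both error bounds. Each message has dimension $3m+2=e^{o(n)}$. ∎

***Proof of Theorem III.3.*** Take $H$ and $\check\sigma$ from Proposition II.3, and put $E=\operatorname{tr}\rho H$. Then
$$E\le D^{\rm MM}(\rho\|\sigma)\le\theta_C\le\theta_Q .$$
It remains to show $\theta_Q\le E$. Consider a zero-rate sequence (5) with $p\ge1-\epsilon$. By Lemma III.7, $\bar p=\|R\|^2_{\bar\rho}\ge e^{-o(n)}$.

*1) Restriction to the typical part of the twist.* Write $\rho_A^n=\sum_x\lambda_xF_x$, where the $F_x$ are tensor products of the eigenspace projectors of $\rho_A$. Replace $U_j$ by the contraction
$$\hat U_j=\sum_x|x\rangle\otimes U_jF_x ,$$
and do the same on Bob's side. Call the result $\hat R$. Both $\sigma^n$ and $\bar\rho^n$ commute with these local projectors. Hence $\|\hat R\|_\sigma^2=\beta$ and $\|\hat R\|^2_{\bar\rho}=\bar p$.

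Fix $\xi>0$, and let
$$W_A=e^{n\operatorname{tr}(\rho_AH_A)/2}\,\big(e^{-H_A/2}\big)^{\otimes n}.$$
Let $\Pi_A$ be its spectral projector for $[e^{-n\xi},e^{n\xi}]$. Both $W_A$ and $\Pi_A$ commute with every $F_x$. By Hoeffding's inequality, $\operatorname{tr}\rho_A^n\Pi_A^\perp$ is exponentially small.

Let $Q_x$ project onto the orthogonal complement of the ranges of all the operators $U_jF_x\Pi_A^\perp$, $1\le j\le r$. Put $Q_A=\sum_x|x\rangle\langle x|\otimes Q_x$. Then $Q_A\hat U_j=Q_A\hat U_j\Pi_A$, and
$$\|Q_A^\perp\hat U_j\|^2_{\rho_A}=\sum_x\lambda_x\|Q_x^\perp U_jF_x\|_2^2\le\sum_x\lambda_x\operatorname{rank}Q_x^\perp\le r\operatorname{tr}\rho_A^n\Pi_A^\perp .$$
Define $W_B,\Pi_B,Q_B$ similarly, and let $R_1=(Q_A\otimes Q_B)\hat R$. Since $r=e^{o(n)}$, the norm $\|\hat R-R_1\|_{\bar\rho}$ is exponentially small. For large $n$, therefore,
$$\|R_1\|^2_{\bar\rho}\ge\bar p/4,\qquad\|R_1\|_\sigma^2\le\beta .$$

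*2) Change to the twisted state.* Put $R_2=R_1(W_A\otimes W_B)$. This is a sum of $r$ products whose factors have norm at most $e^{n\xi}$. Moreover,
$$\|R_2\|^2_{\check\sigma}=e^{nE}\|R_1\|^2_\sigma\le e^{nE}\beta,\qquad\|R_2\|^2_{\bar\rho}\ge e^{-4n\xi}\bar p/4 .$$
The second bound holds because $R_1=R_1(\Pi_A\otimes\Pi_B)$ and $W_A\otimes W_B$ commutes with $\bar\rho^n$.

*3) Use of the matching marginals.* Consider the polynomial
$$f(z)=\operatorname{tr}\check\sigma^n(\Phi_z\otimes\mathrm{id})(R_2^*R_2).$$
Since $\check\sigma_B=\rho_B$, we have $f(0)=\|R_2\|^2_{\bar\rho}$. Since $\check\sigma_A=\rho_A$, (7) gives, for $|z|\le1$,
$$|\operatorname{tr}\check\sigma^n(\Phi_z(X)\otimes Y)|\le\|\Phi_z(X)\|_{\rho_A}\|Y\|\le\|X\|\,\|Y\| .$$
Thus $|f|\le r^2e^{4n\xi}$ on the unit disc.

Choose $\check\kappa$ with $\bar\rho\le\check\kappa\check\sigma$, which is possible since $\check\sigma>0$. For $z\in J$,
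$$0\le f(z)=\operatorname{tr}\big[(z\check\sigma+(1-z)\bar\rho)^{\otimes n}R_2^*R_2\big]\le e^{\check\kappa\delta n+nE}\beta .$$
Lemma III.5(i) now yields
$$\limsup_n-\tfrac1n\log\beta\le E+\check\kappa\delta+8\xi/\gamma .$$
Let $\xi\downarrow0$ and then $\delta\downarrow0$. ∎

***Proof of Theorem III.4.*** We reduce from positive 1-in-3 SAT, which is NP-complete [19]. An instance is a set of triples from $\{1,\dots,m\}$. It is satisfiable if some $x\in\{0,1\}^m$ has $x_i+x_j+x_l=1$ for every triple.

Let $d=m+1$, with basis $|0\rangle,\dots,|m\rangle$, and put $v_i=2m|i\rangle$. Let $S$ be the sum of the outer products of the vectors
$$v_i\otimes(v_i-|0\rangle),\qquad(v_i-|0\rangle)\otimes v_i,\qquad(v_i+v_j+v_l-|0\rangle)\otimes|0\rangle .$$
The first two families range over the variables and the third over the triples. Fix an integer $k\ge1$ and set
$$c=\frac1{512\operatorname{tr}S},\qquad\lambda=(c/2)^{5k},\qquad\ell=\log\frac2c,$$
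$$\rho=|00\rangle\langle00|,\qquad\sigma=(1-\lambda)\frac S{\operatorname{tr}S}+\lambda\frac I{d^2}.$$
These states have the stated form and can be computed in polynomial time.

*1) Satisfiable instances have $\theta_C\ge2k\ell$.* Let $x$ be a solution, and let $a$ be the unit vector proportional to $|0\rangle+\sum_ix_i|i\rangle/(2m)$. Then $S(a\otimes a)=0$ and $|\langle0|a\rangle|^2\ge4/5$.

Take $H_A=H_B=h|a\rangle\langle a|$, where $h=\log(1/\lambda)=5k\ell$. We have $\operatorname{tr}\rho H\ge8h/5$ and $\operatorname{tr}\sigma e^H\le\lambda e^{2h}+e^h=2e^h$. Hence
$$\theta_C\ge D^{\rm MM}(\rho\|\sigma)\ge\tfrac35h-\log2\ge2k\ell .$$

*2) Unsatisfiable instances have $\theta_Q\le\ell$.* Let $a,b$ be vectors with $a_0=b_0=1$, and put $x_i=\langle v_i|a\rangle$ and $y_i=\langle v_i|b\rangle$. Suppose that $\langle a\otimes b|S|a\otimes b\rangle<1/256$. Then all the quantities
$$|x_i(y_i-1)|,\qquad|(x_i-1)y_i|,\qquad|x_i+x_j+x_l-1|$$
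are below $1/16$. The number $y_i$ cannot be within $1/4$ of both $0$ and $1$, so $x_i$ is within $1/4$ of one of them. Rounding gives a solution, because $3/4+1/16<1$. This is a contradiction.

By homogeneity, all vectors $a,b$ therefore satisfy
$$\langle a\otimes b|\sigma|a\otimes b\rangle\ge c|a_0b_0|^2+\frac\lambda{d^2}\|a\|^2\|b\|^2\ge c\,\langle a|G|a\rangle\langle b|G|b\rangle,$$
where $G=|0\rangle\langle0|+\lambda I/(3d^2)$. Thus Lemma III.8 applies to
$$\tau=\frac2c\,(G\otimes G)^{-1/2}\sigma(G\otimes G)^{-1/2}.$$
Invertible local maps preserve Schmidt rank, and $G\otimes G\ge\rho$. Every $u$ of Schmidt rank at most $r$ consequently satisfies
$$\langle u|\sigma^n|u\rangle\ge(c/2)^nr^{-C}\langle u|\rho^n|u\rangle .$$

By (5), $M$ is the sum of the outer products of the vectors $R^*(e\otimes e')$, as $e\otimes e'$ ranges over a product basis. Each of these vectors has Schmidt rank at most $r$. Summing gives $\beta\ge(c/2)^nr^{-C}p$, and so $\theta_Q\le\ell$.

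Since $\theta_C\le\theta_Q$, both exponents have a gap of factor $2k$ between the two cases, and $k$ is arbitrary. ∎

### A. Interpretation and comparison

If $\pi\log(r/p)<\kappa n$, optimizing $\delta$ in (3) gives
$$-\log\beta\le nD^{\rm MM}_\infty(\rho\|\sigma)+4\sqrt{\pi\kappa n\log(r/p)} .$$
For fixed $r$ and $\epsilon$, the correction is $O(\sqrt n)$. Inequality (3) also makes the strong converse exponential: at zero rate, an exponent above $D^{\rm MM}_\infty$ forces $p_n$ to decay exponentially.

For a product alternative, (2) is a sum of two measured relative entropies. The Hiai–Petz theorem [20] then identifies its regularization with the value found in [7]. For maximally mixed null marginals, Theorem III.3 covers every positive definite alternative, including entangled ones. It applies, for example, to testing a maximally entangled, Werner or Bell-diagonal state.

The classical formula (1) is a convex program of polynomial size. Theorem III.4 shows that no formula which can be approximated in polynomial time has the same generality for quantum states, unless P = NP. The obstruction is the hardness of optimization over product vectors [10]. Lemma III.8 shows that it survives collective measurements and sublinear quantum communication.

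## IV. Conclusions

The strong converse for zero-rate hypothesis testing holds for quantum states under the same positivity condition as in the classical theorem. With classical messages, the mismatched test for sums of local observables is optimal. It remains optimal with quantum messages, and is single-letter, under (A2).

We have not settled the following questions.

1. Can $\theta_Q$ exceed $\theta_C$ when $\sigma>0$?
2. What is the exponent when (A1) fails? Some support condition is necessary. Two classical states with equal marginals and disjoint supports have $\theta_C=\infty$ and $D^{\rm MM}_\infty=0$.
3. Is the regularized divergence computable when running time is unrestricted?

## Appendix

### A. Proof of Lemma III.5

(i) Put $b=\delta/(2-\delta)$. The map $w=(1-z)/(1+z)$ takes the unit disc slit along $J$ to the right half-plane slit along $[0,b]$. The map $\zeta=\sqrt{w^2-b^2}$ takes this domain onto the right half-plane. The two sides of $J$ correspond to $i[-b,b]$, and $z=0$ corresponds to $\sqrt{1-b^2}$.

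The harmonic measure of $J$ at $0$ is the angle subtended by this segment, divided by $\pi$. It equals
$$\gamma_0=\frac2\pi\arcsin b\ge\frac\delta\pi .$$
Since $\log|f|$ is subharmonic, its value at $0$ is at most its boundary average with respect to harmonic measure. This is the two-constants theorem [21], and it gives the claim with $\gamma_0$ in place of $\gamma$. We may decrease the exponent to $\gamma$ because $\max_J|f|\le\max_{|z|\le1}|f|$.

(ii) If $\max_J|f|\le\eta^{1/\gamma}\max_{|z|\le1}|f|$, use (i). Otherwise use $|f(0)|\le\max_{|z|\le1}|f|$. In either case,
$$|f(0)|\le\eta\max_{|z|\le1}|f|+\eta^{-1/\gamma}\max_J|f| .$$
The Hahn–Banach and Riesz representation theorems give measures $\nu$ on the closed disc and $\mu$ on $J$ such that $f(0)=\int f\,d\nu+\int f\,d\mu$ for all polynomials. Their total variations are at most $\eta$ and $\eta^{-1/\gamma}$, respectively. Hence
$$\Big|\int z^k\,d\mu-\mathbb 1\{k=0\}\Big|\le\eta\qquad(k\ge0).$$
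These bounds persist when $\mu$ is replaced by its real part. Integrating (6) and using the orthogonality of the $\mathsf P_k$ proves the claim. ∎

### B. Proof of Lemma III.6

Put $\alpha=\operatorname{tr}\omega^nT$ and $G=\Psi_\delta(T)$. Expanding the tensor power shows that $G\ge\delta^n\alpha I$.

For $s\ge0$, let $\Pi$ be the spectral projector of $G$ for $(0,e^{-s}]$, and let $q=\operatorname{tr}\omega^n\Pi$. The polynomial
$$f(z)=\operatorname{tr}\omega^n\Pi\,\Phi_z(T)$$
has $f(0)=q\alpha$. For $|z|\le1$, Cauchy–Schwarz, (7) and $T^2\le T$ give
$$|f(z)|\le\|\Pi\|_\omega\|\Phi_z(T)\|_\omega\le\sqrt{q\alpha}.$$

For $z\in J$ we have $0\le\Phi_z(T)\le G$ and $\operatorname{tr}\omega^n\Phi_z(T)=\alpha$. A second application of Cauchy–Schwarz gives
$$|f(z)|^2\le\operatorname{tr}\big(\omega^n\Pi\,\Phi_z(T)\,\Pi\big)\operatorname{tr}\big(\omega^n\Phi_z(T)\big)\le e^{-s}q\alpha .$$
By Lemma III.5(i), $q\alpha\le e^{-\gamma s}$.

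The number $q$ is the probability that a measurement of $-\log G$ in the state $\omega^n$ gives at least $s$. Therefore
$$-\operatorname{tr}\omega^n\log G\le\int_0^\infty\min\{1,\alpha^{-1}e^{-\gamma s}\}\,ds=\frac{1+\log(1/\alpha)}\gamma .$$
Apply this bound to $T^{\otimes k}$ on $nk$ copies, divide by $k$, and let $k\to\infty$. ∎

### C. Proof of Lemma III.7

Choose a unitary matrix $(u_{ij})$ such that the operators $U'_j=\sum_iu_{ij}U_i$ are orthogonal for the form $\operatorname{tr}\rho_A^nX^*Y$. Put $V'_j=\sum_i\bar u_{ij}V_i$. Then $R=\sum_jU'_j\otimes V'_j$, all factors have norm at most $\sqrt r$, and
$$\|R\|^2_{\bar\rho}=\sum_j\|U_j'\|^2_{\rho_A}\|V'_j\|^2_{\rho_B}.$$
For each $j$ it follows that
$$\|U'_j\otimes V'_j\|_\rho\le\sqrt r\,\min\{\|U'_j\|_{\rho_A},\|V'_j\|_{\rho_B}\}\le\sqrt r\,\|R\|_{\bar\rho}^{1/2}.$$
Sum over $j$ and take fourth powers. ∎

### D. Proof of Lemma III.8

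Fix informationally complete measurements $\{E_x\}$ on $A$ and $\{E'_y\}$ on $B$. Write $\tau=\sum_{x,y}t_{xy}E_x\otimes E'_y$ with real coefficients. Put $t=\max|t_{xy}|$ and $n_0=2t^2\log r$.

Let $u$ be a unit vector of Schmidt rank at most $r$ on $n>n_0$ sites. We first show that its reduced state $u_i$ at some site satisfies $\operatorname{tr}\tau u_i\ge1$.

Measure all sites, obtaining outcomes $X^n,Y^n$. Holevo's bound and the chain rule give
$$\log r\ge I(X^n;Y^n)\ge\sum_{i=1}^nI(X_i;Y_i\mid X^{i-1},Y^{i-1}).$$
Choose $i$ whose summand is at most $(\log r)/n$, and let $\nu$ be the state at site $i$ given the earlier outcomes. The hypothesis gives $\operatorname{tr}\tau(\nu_A\otimes\nu_B)\ge2$. The difference between this number and $\operatorname{tr}\tau\nu$ is at most $t$ times the $\ell_1$ distance between the conditional law of $(X_i,Y_i)$ and the product of its marginals. Averaging and using Pinsker's inequality gives
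$$\operatorname{tr}\tau u_i\ge2-t\sqrt{2(\log r)/n}\ge1 .$$

Let $\lambda_0=\min\{1,\lambda_{\min}(\tau)\}$. We now prove by induction on $n$ that
$$\langle u|\tau^{\otimes n}|u\rangle\ge\lambda_0^{n_0}\|u\|^2 .$$
For $n\le n_0$ this follows from $\tau\ge\lambda_0I$.

For $n>n_0$, normalize $u$ and choose the site $i$ as above. By separability, $\tau=\sum_l|a_l\otimes b_l\rangle\langle a_l\otimes b_l|$. Contract $u$ with $a_l\otimes b_l$ at site $i$ to obtain vectors $u^{(l)}$ on $n-1$ sites. Each has Schmidt rank at most $r$, and $\sum_l\|u^{(l)}\|^2=\operatorname{tr}\tau u_i\ge1$. Hence
$$\langle u|\tau^{\otimes n}|u\rangle=\sum_l\langle u^{(l)}|\tau^{\otimes(n-1)}|u^{(l)}\rangle\ge\lambda_0^{n_0}.$$
The lemma holds with $C=2t^2\log(1/\lambda_0)$. ∎

## References

[1] J. Unnikrishnan, D. Huang, S. Meyn, A. Surana and V. Veeravalli, "Universal and composite hypothesis testing via mismatched divergence," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

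[2] T. S. Han, "Hypothesis testing with multiterminal data compression," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[3] H. M. H. Shalaby and A. Papamarcou, "Multiterminal detection with zero-rate data compression," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[4] G. Katz, P. Piantanida and M. Debbah, "Collaborative distributed hypothesis testing," arXiv:1604.01292.

[5] S. Amari and T. S. Han, "Statistical inference under multiterminal rate restrictions: A differential geometric approach," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[6] S. Watanabe, "Neyman–Pearson test for zero-rate multiterminal hypothesis testing," arXiv:1611.08175.

[7] S. Sreekumar, C. Hirche, H.-C. Cheng and M. Berta, "Distributed quantum hypothesis testing under zero-rate communication constraints," arXiv:2410.08937, corrected version.

[8] M. Berta, O. Fawzi and M. Tomamichel, "On variational expressions for quantum relative entropies," *Lett. Math. Phys.*, vol. 107, 2017.

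[9] T. Rippchen, S. Sreekumar and M. Berta, "Locally-measured Rényi divergences," arXiv preprint, 2024.

[10] L. Gurvits, "Classical complexity and quantum entanglement," *J. Comput. Syst. Sci.*, vol. 69, 2004.

[11] I. Kremer, *Quantum Communication*, M.Sc. thesis, Hebrew University of Jerusalem, 1995.

[12] A. Moitra and M. Saks, "A polynomial time algorithm for lossy population recovery," in *Proc. FOCS*, 2013.

[13] E. Mossel, K. Oleszkiewicz and A. Sen, "On reverse hypercontractivity," arXiv:1108.1210.

[14] J. Liu, R. van Handel and S. Verdú, "Second-order converses via reverse hypercontractivity," arXiv:1812.10129.

[15] S. Beigi, N. Datta and C. Rouzé, "Quantum reverse hypercontractivity: Its tensorization and application to strong converses," *Commun. Math. Phys.*, vol. 376, 2020.

[16] L. Lami, "A solution of the generalised quantum Stein's lemma," *IEEE Trans. Inf. Theory*, vol. 71, 2025.

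[17] F. G. S. L. Brandão and A. W. Harrow, "Quantum de Finetti theorems under local measurements with applications," in *Proc. STOC*, 2013.

[18] A. W. Harrow and A. Montanaro, "Testing product states, quantum Merlin–Arthur games and tensor optimization," *J. ACM*, vol. 60, 2013.

[19] T. J. Schaefer, "The complexity of satisfiability problems," in *Proc. STOC*, 1978.

[20] F. Hiai and D. Petz, "The proper formula for relative entropy and its asymptotics in quantum probability," *Commun. Math. Phys.*, vol. 143, 1991.

[21] T. Ransford, *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.
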